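\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
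\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Recovering Cantor sets from their linear Brownian images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman asked whether two self-similar time sets can be told apart from one planar Brownian image.
We show that a single coordinate of the image suffices and that self-similarity is not needed.
If two uniformly perfect, porous compact sets have no common weak tangent, then their images under
linear Brownian motion have mutually singular laws, and hence so do their images in every dimension.
It is enough to observe the image near its maximum, in an unknown smooth coordinate.
For self-similar sets of dimension less than one with the weak separation property, this observation
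determines the set exactly up to local similarity. Above dimension $1/2$, where the image contains
intervals, the same classification holds for the entire image viewed up to scale.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be standard Brownian motion in $\R$, let $W$ be standard Brownian motion in $\R^d$, and let
$K\subseteq[0,1]$ be compact. How much of $K$ can be read from one sample of $W(K)$? Hochman raised
this question for self-similar sets and $d=2$; see \cite{Troscheit}. In that setting,
Troscheit~\cite{Troscheit} recovered the natural occupation measure from the image and used its
correlation integral to separate lattice from non-lattice sets.

The question is hardest for $d=1$, because singularity on the line implies singularity in every
dimension by projection. On the line, different parts of $K$ are mapped on top of each other. If
$\dim_HK>1/2$, then $B(K)$ almost surely contains intervals, by a theorem of
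Kaufman~\cite{Kaufman}. Normalised neighbourhoods of the image then return only Lebesgue measure on
it, and it is not clear that even $\dim_HK$ can be recovered. We show that the image nevertheless
retains the order and relative lengths of arbitrarily long strings of gaps of $K$.

\subsection{Distinguishing Cantor sets}
We call a compact set $K\subset\R$ with at least two points a \emph{uniform Cantor set} if it is
uniformly perfect and porous. That is, for some $c>0$,
\begin{itemize}
\item for all $y\in K$ and $0<\rho\leq\diam K$ there is $y'\in K$ with $c\rho\leq|y-y'|\leq\rho$;
\item every bounded interval $I$ contains an interval of length $c|I|$ that misses $K$.
\end{itemize}
Every Ahlfors regular compact set of dimension in $(0,1)$ is an example. A \emph{weak tangent} of
$K$ is a closed set that is a limit of sets $\lambda_k(K-y_k)$ with $y_k\in K$ and
$|\lambda_k|\to\infty$, in the sense that the distance functions converge locally uniformly.
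We allow $\lambda_k<0$.

Let $\cK(\R^d)$ be the space of non-empty compact sets with the Hausdorff metric. We say that
$E,E'\in\cK(\R)$ have the \emph{same tip} if there is an increasing homeomorphism $\varphi$ of $\R$,
with a finite positive derivative at $\max E$, such that $\varphi(E)$ and $E'$ have the same maximum
and agree in a neighbourhood of it. Our main result is the following.

\begin{theorem}\label{thm:main}
To every uniform Cantor set $K\subseteq[0,1]$ one can assign a Borel set $\cA_K\subset\cK(\R)$ with
$\PP(B(K)\in\cA_K)=1$, in such a way that the following holds. If a member of $\cA_K$ and a member
of $\cA_{K'}$ have the same tip, then $K$ and $K'$ have a common weak tangent.
\end{theorem}

The first coordinate of $W$ is a linear Brownian motion, and the support of $W_*\mu$ is the image
of the support of $\mu$. This gives an immediate consequence.

\begin{corollary}\label{cor:singular}
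Let $K,K'\subseteq[0,1]$ be uniform Cantor sets with no common weak tangent. Then, for every
$d\geq1$,
\[
  \Law(W(K))\perp\Law(W(K'))\quad\text{on }\cK(\R^d),
\]
and $\Law(W_*\mu)\perp\Law(W_*\mu')$ for all probability measures $\mu,\mu'$ with supports $K,K'$.
\end{corollary}

For instance, weak tangents of an Ahlfors $s$-regular set are $s$-regular. The linear image of such
a set therefore determines $s$ throughout the range $0<s<1$.

\subsection{Classifying self-similar sets}
Let $K$ be the attractor of an iterated function system (IFS) of contracting similarities $S_i$ of
$[0,1]$ into itself, with ratios $r_i$. For a word $w$, write $S_w$ for the corresponding
composition, $r_w$ for its ratio, and $w^-$ for $w$ without its last letter. The IFS has the
\emph{weak separation property} if
\begin{equation}\label{eq:wsp}
  \#\{S_w\colon r_w\leq|I|<r_{w^-},\ S_w(K)\cap I\neq\varnothing\}
\end{equation}
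is bounded over all open intervals $I$ with $|I|<1$; see \cite{Zerner}. This is implied by the open
set condition, but allows overlaps. When $s=\dim_HK\in(0,1)$, it is equivalent both to
$\cH^s(K)>0$ and to Ahlfors regularity of $K$; see \cite[Theorem~2.1]{FHOR} and
\cite[Corollary~3.2]{FarkasFraser}.

Two sets $K,K'$ are \emph{locally similar} if $g(K\cap I)=K'\cap g(I)\neq\varnothing$ for some
similarity $g$ and open interval $I$. They are \emph{locally isometric} if $g$ can be chosen to be
an isometry.

\begin{theorem}\label{thm:self-similar}
Let $K,K'\subseteq[0,1]$ be self-similar sets with the weak separation property and dimensions in
$(0,1)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $K$ and $K'$ are locally similar.
\item Two linear Brownian motions $B,B'$ can be coupled so that $B(K)$ and $B'(K')$ have the same
tip on an event of positive probability.
\item $K$ and $K'$ have a common weak tangent.
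\end{enumerate}
In particular, the conclusions of Corollary~\ref{cor:singular} hold unless $K$ and $K'$ are locally
similar.
\end{theorem}

In the range where the image contains intervals, we obtain necessary and sufficient conditions for
singularity of the entire image. Write $[E]=(E-\min E)/\diam E$ for the \emph{shape} of $E$.

\begin{theorem}\label{thm:classification}
Let $K,K'$ be as in Theorem~\ref{thm:self-similar}, with dimensions in $(1/2,1)$.
\begin{enumerate}[(i)]
\item $\Law([B(K)])\perp\Law([B(K')])$ if and only if $K$ and $K'$ are not locally similar.
\item Suppose that the ratios of both IFSs are integer powers of one number. Then
$\Law(B(K))\perp\Law(B(K'))$ if and only if $K$ and $K'$ are not locally isometric.
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Examples.}
Local similarity is usually easy to rule out. For $a,b>0$ with $a+b<1$, let $K(a,b)$ be the
attractor of $y\mapsto ay$ and $y\mapsto by+1-b$.

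\begin{corollary}\label{cor:examples}
The conclusions of Corollary~\ref{cor:singular} hold, in every dimension $d\geq1$, for each of the
following pairs.
\begin{enumerate}[(a)]
\item A lattice and a non-lattice self-similar set, both with the open set condition and dimension
in $(0,1)$.
\item $K(a,b)$ and $K(a',b')$, whenever $\{a,b\}\neq\{a',b'\}$.
\item The attractors of the maps $y\mapsto y/30+i/18$ for the digit sets $\{0,1,4,10,12,17\}$ and
$\{0,1,8,11,13,17\}$.
\end{enumerate}
\end{corollary}

Here an IFS is lattice if its ratios are integer powers of one number. For $d=2$, part (a) is due to
Troscheit~\cite{Troscheit}, for the sets and their natural measures. In the family (b), he separated
each member from all but finitely many others of the same dimension, and from all others except its
reflection when the dimension is sufficiently small. The pair (c) is his example of two sets with
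identical correlation integrals. Parts (b) and (c) settle the cases left undecided there.

\subsection{Related literature}
The closest work is \cite{Troscheit}. Its criterion for measures makes no reference to their
supports, and is not contained in our results. Classical results on Brownian images are collected in
\cite{Kahane}. Other inverse problems for Brownian ranges and occupation measures are studied by
Pemantle, Peres, Pitman and Yor~\cite{PPPY} and Croydon~\cite{Croydon}.

Weak tangents are a version of Furstenberg's microsets~\cite{Furstenberg}, and
Hochman~\cite{Hochman} used statistics along scales to prove rigidity for deterministic measures.
Gap structure appears as an invariant of Cantor sets in Cooper and Pignataro~\cite{CooperPignataro}.
On the probabilistic side, the competition between Cameron--Martin energy and confinement to a narrow
tube is familiar from functional laws of the iterated logarithm~\cite{deAcosta}. We treat it by an
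energy--entropy comparison of Peierls type, which avoids the need for small ball asymptotics.

\subsection{Proof strategy and organisation}
We look for scales at which the top of the image is a \emph{comb}: a row of $n+1$ very small, equally
spaced clusters, far above the rest of the image. The path can move between clusters only by jumping
across gaps $J$ of $K$. A unit jump costs energy $1/(2|J|)$ and pulls the two clusters together with
\emph{tension} $1/|J|$. The tension is not visible in one comb. However, it governs how the frequency
of combs changes when the spacings are perturbed, and these frequencies are visible.

Section~\ref{sec:setup} contains the elementary geometry of gaps. In Section~\ref{sec:combs}, we show
that perturbing the spacings computes the Laplace transform of the tension. In
Section~\ref{sec:energy}, we show that a cheapest way of producing a comb crosses the largest
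available gaps mostly one by one and in order, so that the tension lists their reciprocal lengths.
Section~\ref{sec:peierls} proves that most combs are produced in nearly the cheapest way.
Section~\ref{sec:frequencies} turns these estimates into statements about one path and proves
Theorem~\ref{thm:main}. Self-similar sets are treated in Section~\ref{sec:self-similar}, and the
examples in Section~\ref{sec:examples}.

\section{Gaps and Gaussian shifts}\label{sec:setup}

\subsection{Gap estimates}
A \emph{gap} of $K$ is a component of $\R\setminus K$. The two unbounded gaps have infinite length.

\begin{lemma}\label{lem:gaps}
Every uniform Cantor set has the following properties for all sufficiently small $c\in(0,1/2)$.
\begin{enumerate}[(G1)]
\item An interval $[y,y']$ with $y<y'$ in $K$ contains a gap of length at least $c(y'-y)$.
\item Between two gaps of length at least $\gamma$, not both unbounded, there are at least $2^p-1$
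gaps of length at least $c^p\gamma$, for every $p\geq1$.
\item Any $m$ bounded gaps of length at least $\gamma$ span an interval of length at least
$c\gamma m^{1+c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Porosity gives (G1). For (G2), apply uniform perfectness with $\rho=\gamma/2$ at the right endpoint
of the left gap. This shows that the two gaps are at least $c\gamma/2$ apart. After decreasing $c$,
(G1) gives the case $p=1$, and induction gives the rest. For (G3), take an integer $b$ so large that,
among $b$ equal parts of any interval, one misses $K$. Iterating, an interval $I$ with
$|I|\geq\gamma$ contains at most $C(|I|/\gamma)^\alpha$ points of $K$ that are $\gamma$-separated,
where $\alpha=\log(b-1)/\log b<1$. Apply this to the left endpoints of the gaps.
\end{proof}

We call $K$ \emph{$c$-uniform} if its two defining properties and (G1)--(G3) hold with
$c\in(0,1/2)$. This notion is invariant under similarities. Until Section~\ref{sec:frequencies},
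$K$ is a $c$-uniform set of arbitrary diameter, and constants depend on $K$ only through $c$.

A \emph{window} $V$ is the part of $K$ between two gaps, not both unbounded. These are its
\emph{outer gaps}, and the gaps between them are its \emph{inner gaps}. We list the lengths of the
inner gaps as $g_1(V)\geq g_2(V)\geq\cdots$. By (G2),
\begin{equation}\label{eq:window}
  \text{some outer gap has length at most }c^{-2}g_2(V),\qquad\text{and}\qquad g_n(V)\geq c^ng_2(V).
\end{equation}
If $m\geq2$ inner gaps are longer than $c^{-p}g_n(V)$, then (G2) gives $2^p(m-1)+1$ inner gaps longer
than $g_n(V)$. Hence
\begin{equation}\label{eq:long-gaps}
  \text{at most $1+2^{-p}n$ inner gaps are longer than $c^{-p}g_n(V)$.}
\end{equation}

\subsection{Signatures and weak tangents}
The data that we extract from the image have the following form.

\begin{definition}
Let $v=(v_{-\ell},\dots,v_\ell)$ have positive entries, and put $\rho=1/\max_jv_j$. We call $v$ an
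\emph{$\ell$-signature} of $K$ if there are distinct bounded gaps $J_{-\ell},\dots,J_\ell$, in
increasing or decreasing order along the line, such that
$\bigl||J_j|-1/v_j\bigr|\leq\rho/2$ for all $j$, and every other gap between $J_{-\ell}$ and $J_\ell$
has length at most $8\rho$.
\end{definition}

\begin{lemma}\label{lem:signature}
Let $K,K'$ be $c$-uniform. Suppose that, for every $\ell$, there are $b_\ell,b'_\ell>0$ such that
$b_\ell K$ and $b'_\ell K'$ have a common $\ell$-signature. Then $K$ and $K'$ have a common weak
tangent. It is attained along a subsequence of $\ell$, with magnifications satisfying
$|\lambda_\ell/\lambda'_\ell|=b_\ell/b'_\ell$.
\end{lemma}

\begin{proof}
Let $v$ be the common signature, and define $s_{-\ell},\dots,s_{\ell+1}$ by $s_0=0$ and
$s_{j+1}-s_j=1/v_j$. Move each of the two sets by an isometry so that its gaps $J_j$ are in
increasing order and $J_0$ has left endpoint $0$. By (G1), the window between $J_j$ and $J_{j+1}$ has
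diameter at most $8\rho/c$. The part of either set in the closed interval spanned by its gaps $J_j$
is therefore within Hausdorff distance $C\ell\rho$ of $\{s_j\}$. As $|J_j|\geq\rho/2$, (G3) shows
that this interval contains $[-R,R]$, where $R=c\rho\ell^{1+c}/2$.

Divide both sets by $\rho\ell^{1+c/2}$. The error then tends to zero, while the radius $R$, and hence
the total magnification, tends to infinity. Any subsequential limit is a common weak tangent.
\end{proof}

We write $|v|$ for the maximum norm and $|v|_1$ for the sum norm on $\R^n$. With $\ell$ and $n$
understood, call $v\in\R^n$ \emph{legible for $K$} if $(v_{i-\ell},\dots,v_{i+\ell})$ is an
$\ell$-signature of $K$ for more than $n/2$ indices $i\in(\ell,n-\ell]$. If one vector is legible for
two sets, then they have a common $\ell$-signature. For $v\neq0$, put
\[
  d_K(v)=|v|^{-1}\inf\{|v-v'|\colon v'\text{ is not legible for }K\}\in[0,1].
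\]

\subsection{Gaussian shifts}
Let $\Omega(K)$ be the space of continuous real functions on $K$ modulo constants, with norm
$\|X\|=\max X-\min X$. We equip it with the law of linear Brownian motion restricted to $K$. For a
bounded gap $J=(y,y')$, write $X(J)=X(y')-X(y)$. If $u$ is locally constant on $K$, then $u(J)\neq0$
for only finitely many $J$, and we define the \emph{energy}
\[
  H(X,u)=\sum_J\frac{u(J)^2+2u(J)X(J)}{2|J|}.
\]
Extend $u$ linearly across the gaps. The Cameron--Martin formula gives, for Borel $f\geq0$,
\begin{equation}\label{eq:cm}
  \E f(X)=\E\bigl[f(X+u)e^{-H(X,u)}\bigr].
\end{equation}
This remains true when $u$ is replaced by $u+\zeta(X)u'$, where $u'$ is locally constant and $\zeta$
is a Borel function unchanged by adding multiples of $u'$ to $X$. Indeed, $X$ is the sum of a
Gaussian multiple of $u'$ and an independent process that determines $\zeta$. We condition on that
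process and use $H(X,u_1+u_2)=H(X,u_1)+H(X+u_1,u_2)$.

\section{Combs and their tension}\label{sec:combs}

Fix integers $D>n\geq4$ and $0<\eps\leq1/10$. For $x\in[-1/2,1]^n$, put
\[
  a_i=D+i+x_1+\dots+x_i,\qquad0\leq i\leq n.
\]
The \emph{comb event} $\cE_x$ consists of those $X$ for which there is $z\in X(K)$ such that
$X(K)\cap(z,\infty)$ is contained in the union of the intervals $z+[a_i,a_i+\eps)$ and meets each of
them. The point $z$ is unique, being the largest point of $X(K)$ not exceeding $\max X-a_n$. The
event depends only on the part of the image within distance $a_n+1$ of its maximum. We write
$\cE=\cE_0$.

A \emph{route} is a locally constant surjection $h\colon K\to\{0\}\cup\{D,D+1,\dots,D+n\}$, and its
\emph{support} is $\{h>0\}$. There are countably many routes. Each $X\in\cE$ has a route, equal to
$0$ where $X\leq z$ and to $\lfloor X-z\rfloor$ elsewhere. A bounded gap \emph{crosses} the index
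$i\in\{1,\dots,n\}$ if $h\geq D+i$ at exactly one of its endpoints. In that case $|X(J)|\geq1/2$. The
\emph{tension} of $X\in\cE$ is the vector $T=T(X)\in(0,\infty)^n$ with entries
\[
  T_i=\sum_{J\text{ crosses }i}\frac{|X(J)|}{|J|}.
\]

All our comparisons of probabilities come from moving the path by a bounded amount, and we need to
keep track of this. For Borel functions $\phi,\psi\geq0$ on $\Omega(K)$, write $\phi\preceq\psi$ if
\[
  \E[f\phi]\leq\E\bigl[(f+4D\Lip f)\,\psi\bigr]\qquad\text{for every bounded Lipschitz }f\geq0.
\]
Such relations may be added. Every modification below moves the path by at most $4D$ in norm.

\begin{lemma}\label{lem:tilt}
Let $x\in[0,1]^n$ with $|x|_1\leq1$, and let $L>0$. Then
\[
  \one_{\cE_x}\preceq\one_\cE\,e^{-T\cdot x},\qquad
  \one_\cE\,e^{-T\cdot x}\preceq\one_{\cE_x}+|x|_1\one_\cE,\qquad
  \one_{\cE\cap\{|T|>L\}}\preceq ne^{-L/4}.
\]
\end{lemma}

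\begin{proof}
For $X\in\cE$ with route $h$, put $u=\sum_ix_i\one_{\{h\geq D+i\}}$. The map $X\mapsto X+u$ is a
bijection from $\cE$ to $\cE_x$. Applying \eqref{eq:cm} to each route gives
\begin{equation}\label{eq:tilt}
  \E[f\one_{\cE_x}]=\E\bigl[\one_\cE\,f(X+u)e^{-H(X,u)}\bigr].
\end{equation}
If $u(J)\neq0$, then $u(J)$ has the sign of $X(J)$ and $|u(J)|\leq2|x|_1|X(J)|$. Thus
$T\cdot x\leq H(X,u)\leq(1+|x|_1)\,T\cdot x$, and so $0\leq e^{-T\cdot x}-e^{-H(X,u)}\leq|x|_1$.
This proves the first two relations.

Identity \eqref{eq:tilt} also holds when $x_i=-1/2$ and the other entries vanish. Then
$H(X,u)\leq-T_i/4$, so $\one_{\cE\cap\{T_i>L\}}\preceq e^{-L/4}$. Now sum over $i$.
\end{proof}

We next show that combs can be created. For $\rho>0$, put
\[
  \omega_\rho(X)=\inf_{y\in K}\ \max_{y'\in K,\ |y'-y|\leq\rho}\bigl(\max X-X(y')\bigr).
\]

\begin{lemma}\label{lem:creation}
There is $C=C(c,n,D)$ such that $\one_{\{\omega_\rho<\eps/4\}}\preceq e^{C/\rho}\one_\cE$ whenever
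$\rho\leq\diam K$.
\end{lemma}

\begin{proof}
Suppose that $X>\max X-\eps/4$ on $K\cap[y-\rho,y+\rho]$, where $y\in K$. Uniform perfectness and
(G1) give a gap $J\subseteq[y-\rho/2,y+\rho/2]$ of length at least $c^2\rho/2$. Applying them again
at an endpoint of $J$, with radius $|J|/2$, gives a second gap in $[y-\rho,y+\rho]$ of comparable
length. Let $G$ be the window between these two gaps. By (G2), there is a route $k$ with support $G$
that has $n+2$ jumps, all across gaps of length at least $\rho/C$.

Among the routes obtainable in this way, take the first in a fixed enumeration, and put
$u=k+\frac\eps2\one_G$. Since $\max_{K\setminus G}X>\max X-\eps/4$, the path $X+u$ lies in $\cE$ and
has route $k$. In particular, $X\mapsto X+u$ is injective. As $H(X,u)\leq C/\rho$, the claim follows
from \eqref{eq:cm}.
\end{proof}

\section{Routes of almost minimal energy}\label{sec:energy}

For a non-empty proper clopen subset $U$ of $K$, let $\cY_U$ be the set of $Y\in\Omega(K)$ such that
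$0\leq Y<\eps$ on $U$, under the normalisation $\max_{K\setminus U}Y=0$. The paths in $\cE$ with
route $h$ are exactly the paths $Y+h$ with $Y\in\cY_U$, where $U$ is the support of $h$.

The set $U$ is a finite disjoint union of maximal windows, which we call the \emph{windows of $U$}.
Their inner gaps are the \emph{inner gaps of $U$}, and their bounded outer gaps are the
\emph{boundary gaps of $U$}. Let $g(U)$ be the maximum of $g_2(V)$ over the windows of $U$.

Fix $Y\in\cY_U$. Write $H(u)=H(Y,u)$, and let $H_J(u)$ be the term of this sum indexed by $J$. For a
route $k$ with support contained in $U$,
\begin{equation}\label{eq:terms}
\begin{aligned}
  (1-2\eps)\frac{k(J)^2}{2|J|}\leq H_J(k)&\leq(1+2\eps)\frac{k(J)^2}{2|J|}
    &&\text{for inner gaps of $U$},\\
  H_J(k)&=\frac{k(J)^2+2|k(J)||Y(J)|}{2|J|}&&\text{for boundary gaps of $U$},
\end{aligned}
\end{equation}
and all other terms vanish. Let $H_{\min}>0$ be the infimum of $H(k)$ over these routes.

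A route has to descend as well as climb. Porosity makes the descent almost free.

\begin{lemma}\label{lem:tour}
Let $\theta>0$, and let $n$ be sufficiently large in terms of $c$ and $\theta$. On every window $V$
there is a locally constant surjection $u\colon V\to\{0,\dots,n\}$ that vanishes at $\min V$ and
$\max V$ and satisfies
\[
  \sum_{J\text{ inner}}\frac{u(J)^2}{|J|}\leq\sum_{i=1}^n\frac1{g_i(V)}+\frac{\theta n}{g_n(V)}.
\]
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_n$ be $n$ longest inner gaps, listed from left to right. Put $\gamma=g_n(V)$ and
$m=\lceil n^{1-c/2}\rceil<n/2$. By (G3) and (G1), the interval spanned by the last $m$ of them
contains a gap $J^*$ of length at least $c^2\gamma m^{1+c}$. By (G2), for each $i\leq m$ there is a
gap of length at least $c\gamma$ between $J_i$ and $J_{i+1}$. Let $u$ increase by one across these
$m$ gaps and across $J_1,\dots,J_{n-m}$, and return to zero across $J^*$. The sum exceeds
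$\sum_i1/g_i(V)$ by at most
\[
  \frac{m}{c\gamma}+\frac{n^2}{c^2\gamma m^{1+c}}.
\]
This is $o(n)/\gamma$, because $(1-c/2)(1+c)>1$.
\end{proof}

\begin{proposition}\label{prop:ground}
Given $c$ and $\ell$, there are $n$, $D$ and $\eta,\delta\in(0,1)$ such that the following holds for
all sufficiently small $\eps$. If $Y\in\cY_U$ and $h$ is a route with support $U$ and
$H(h)\leq(1+\eta)H_{\min}$, then $T=T(Y+h)$ satisfies
\[
  d_K(T)\geq\delta\qquad\text{and}\qquad|T|\geq\frac1{2g(U)}.
\]
\end{proposition}

\begin{proof}
Choose $p$ with $2^p\geq200\ell$, and put $M=c^{-p}$ and $\theta=10^{-5}\ell^{-1}M^{-2}$. Choose
$n\geq10/\theta$ as in Lemma~\ref{lem:tour}, and then $D>n$ with $D^2>6nc^{-n-2}$. Put
$\delta=1/(200M^2n)$ and let $\eps\leq\theta/20$. Let $V$ be a window of $U$ with $g_2(V)=g(U)$, and
write
\[
  \gamma=g_n(V),\qquad\Sigma=\sum_{i=1}^n\frac1{g_i(V)}\leq\frac n\gamma.
\]

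\smallskip\noindent\emph{Step 1: there is only one window.}
By (G2), the window between the two longest inner gaps of $V$ supports a route of energy at most
$C_1/g(U)$, where $C_1=C_1(c,n,D)>1$. We take $\eta=1/C_1$, so that $H(h)\leq H_{\min}+1/g(U)$.
Compare $h$ with the route $k=(D+u)\one_V$, where $u$ comes from Lemma~\ref{lem:tour}. Put
\[
  Q=\sum_{J\text{ inner gap of }V}\frac{h(J)^2}{|J|},\qquad
  A=\sum_{J\text{ bounded outer gap of }V}\bigl(H_J(h)-H_J(k)\bigr)\geq0,
\]
and let $A'$ be the contribution of the other windows of $U$ to $H(h)$. By \eqref{eq:terms},
\begin{equation}\label{eq:compare}
  A'+A+\frac{1-2\eps}2\,Q\leq\frac{1+2\eps}2\Bigl(\Sigma+\frac{\theta n}\gamma\Bigr)+\frac1{g(U)}.
\end{equation}
By \eqref{eq:window}, the right side is at most $3nc^{-n}/g(U)$, while any other window contributes
at least $c^2D^2/(2g(U))$ to $A'$. Our choice of $D$ therefore forces $U=V$. Since $g(U)\geq\gamma$,
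inequality \eqref{eq:compare} also gives
\begin{equation}\label{eq:excess}
  2A+Q-\Sigma\leq2\theta n/\gamma.
\end{equation}

\smallskip\noindent\emph{Step 2: most of the tension comes from unit jumps.}
Read $h|_V$ from left to right, and let $\cN$ be the set of the $n$ inner gaps across which it takes
a new value. Let $\cL$ be a set of $n$ longest inner gaps. Since $\#\cN=\#\cL$,
\begin{equation}\label{eq:split}
  Q-\Sigma=\sum_{J\text{ inner}}\frac{h(J)^2-\one_\cN(J)}{|J|}
  +\sum_{J\in\cN\mathbin\triangle\cL}\Bigl|\frac1{|J|}-\frac1\gamma\Bigr|,
\end{equation}
and all terms are non-negative. Call $J$ a \emph{step} if $J\in\cN$ and $|h(J)|=1$. Each step crosses
one index. No two steps cross the same index, since after the first of them both adjacent values have
been taken. For every other inner gap, $h(J)^2-\one_\cN(J)\geq\frac34h(J)^2$. Hence
\begin{equation}\label{eq:nonsteps}
  2A+\frac34\sum_{J\text{ inner, not a step}}\frac{h(J)^2}{|J|}\leq\frac{2\theta n}\gamma.
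\end{equation}

An inner gap contributes at most $(1+\eps)h(J)^2/|J|$ to $|T|_1$. A boundary gap with $|h(J)|=D+j$
contributes
\[
  \frac{j(D+j+|Y(J)|)}{|J|}\leq\frac{j(2D+j+2|Y(J)|)}{|J|}=2\bigl(H_J(h)-H_J(k)\bigr).
\]
Let $T^*$ be the part of $T$ that comes from gaps other than steps. By \eqref{eq:excess} and
\eqref{eq:nonsteps},
\begin{equation}\label{eq:tension-bounds}
  |T^*|_1\leq4\theta n/\gamma,\qquad|T|\leq2n/\gamma.
\end{equation}
Some gap in $\cN$ has length at most $\gamma$, so also $|T|\geq1/(2\gamma)\geq1/(2g(U))$.

\smallskip\noindent\emph{Step 3: most steps lie in long monotone runs.}
Call an inner gap \emph{defective} if it is of one of the following kinds.
\begin{itemize}
\item It is longer than $M\gamma$. By \eqref{eq:long-gaps}, there are at most $1+n/(200\ell)$ of
these.
\item It has length at most $M\gamma$ and $h(J)\neq0$, but it is not a step. By \eqref{eq:nonsteps},
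there are at most $3\theta Mn$ of these.
\item It lies in $\cN$ and is shorter than $\gamma/2$, or lies outside $\cN$ and is longer than
$2\gamma$. By \eqref{eq:excess} and \eqref{eq:split}, there are at most $4\theta n$ of these.
\end{itemize}
In total, at most $n/(100\ell)$ gaps are defective. They cut $V$ into windows, which we call
\emph{runs}. Inside a run, every jump of $h$ is across a step of length between $\gamma/2$ and
$M\gamma$, and every other gap has length at most $2\gamma$. Moreover, $h$ is monotone on each run,
because a change of direction would return to a value already taken.

The number of steps that lie inside a run and have at least $\ell$ steps of that run on either side
is at least
\[
  n-\frac n{100\ell}-2\ell\Bigl(\frac n{100\ell}+1\Bigr)\geq0.9n.
\]
Consider the indices $i$ crossed by these steps. Discard those within distance $\ell$ of an index $j$
with $T_j^*>1/(100M^2\gamma)$. By \eqref{eq:tension-bounds}, we discard at most
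$(2\ell+1)400M^2\theta n\leq0.1n$ indices.

Let $i$ be one of the remaining indices, of which there are at least $0.8n$, and let
$|v-T|\leq\delta|T|$. For $|j-i|\leq\ell$, let $J_j$ be the step crossing $j$. These are consecutive
steps of one run, and
\[
  \Bigl|v_j-\frac1{|J_j|}\Bigr|\leq\frac\eps{|J_j|}+T_j^*+\delta|T|\leq\frac1{30M^2\gamma}.
\]
As $\gamma/2\leq|J_j|\leq M\gamma$, this gives $v_j>0$,
$\bigl||J_j|-1/v_j\bigr|\leq\gamma/29$ and $1/v_j\geq\gamma/4$. Thus
$(v_{i-\ell},\dots,v_{i+\ell})$ is an $\ell$-signature, and $v$ is legible.
\end{proof}

\section{The Peierls estimate}\label{sec:peierls}

From now on, $n,D,\eta,\delta$ are as in Proposition~\ref{prop:ground}. Put
\[
  \beta=\frac{\log2}{\log(1/c)}\in(0,1),\qquad\tau=\eps^{\beta/3},\qquad
  \cB=\Bigl\{X\in\cE\colon d_K(T)<\delta\text{ or }|T|<\frac1{2\tau}\Bigr\}.
\]

\begin{proposition}\label{prop:peierls}
If $\eps$ is sufficiently small in terms of $c$ and $\ell$, then $\one_\cB\preceq2\eps\one_\cE$.
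\end{proposition}

We first bound the entropy of the routes. For a window $V$, let $p_V$ be the number of inner gaps of
length at least $\tau$, and put $q(U)=\sum_V(p_V-1)_+$, summed over the windows of $U$. Thus $q(U)=0$
if and only if $g(U)<\tau$.

\begin{lemma}\label{lem:entropy}
Let $\kappa>0$, and let $\eps$ be sufficiently small in terms of $c,n,\kappa$. For all $U$ and
$Y\in\cY_U$, the sum of $e^{-\kappa H(h)}$ over the routes with support $U$ is at most
$(2n+2)^{3q(U)}$. If $q(U)=0$, it is at most $\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:terms}, a jump across $J$ costs at least $1/(4|J|)$. On each window of $U$, specify the
leftmost value of $h$ and then its jumps. Using \eqref{eq:window} for the shorter outer gap, we bound
the sum by the product over the windows $V$ of
\[
  \exp\Bigl(-\frac{\kappa c^2}{4g_2(V)}\Bigr)\,(n+1)
  \prod_{J\text{ inner gap of }V}\bigl(1+ne^{-\kappa/(4|J|)}\bigr).
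\]
The gaps of length at least $\tau$ contribute at most $(n+1)^{p_V}$ to the last product. By (G1),
the other inner gaps have total length at most $(p_V+1)\tau/c$. Since
$e^{-\kappa/(4|J|)}\leq4|J|/\kappa$, they contribute at most $2^{p_V+1}$ for small $\eps$. If
$p_V\geq2$, the factor for $V$ is therefore at most $(2n+2)^{p_V+1}\leq(2n+2)^{3(p_V-1)}$. If
$p_V\leq1$, it is at most $(2n+2)^2e^{-\kappa c^2/(4\tau)}\leq\eps$.
\end{proof}

We want to replace $h$ by a route $k$ with support $G\subseteq U$, without forgetting $U$. To do so,
we place $U\setminus G$ in a thin layer just above the rest of the image. A \emph{marker} is a
locally constant function $\xi\colon U\setminus G\to\{3\eps,4\eps\}$. Given $Y\in\cY_U$, define
\[
  w_\xi=0\text{ on }K\setminus U,\qquad w_\xi=\xi\text{ on }U\setminus G,\qquad
  w_\xi=\zeta\coloneqq\max_{U\setminus G}(Y+\xi)\text{ on }G.
\]
If $G=U$, there is only the empty marker, and we put $w_\xi=0$.

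\begin{lemma}\label{lem:marker}
The path $Y+k+w_\xi$ lies in $\cE$, and the map $(U,Y,k,\xi)\mapsto Y+k+w_\xi$ is at most two-to-one.
Suppose that $\xi$ jumps across at most $m$ inner gaps of $U\setminus G$, each of length at least
$\eps$. Then, for every route $h$ with support $U$,
\begin{equation}\label{eq:marker}
  H(k+w_\xi)\leq(1+40\eps)H(k)+5\eps H(h)+20\eps m.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=Y+k+w_\xi$. If $G=U$, then $X\in\cE$ has route $k$, and so determines $U$ and $Y$. Suppose
that $G\neq U$. Then $X\leq0$ off $U$, while $X\in[3\eps,5\eps)$ on $U\setminus G$ and
$X-\zeta-k\in[0,\eps)$ on $G$. Thus $X\in\cE$, with $z=\zeta$ and route $k$. Moreover,
$U=\{X>z-2\eps\}$. Once $U$ is known, the normalisation is known, and $\xi$ and $Y$ can be read off.
Hence each $X$ has at most one preimage of each of the two kinds.

As $0\leq w_\xi\leq5\eps$,
\[
  H(k+w_\xi)-H(k)=H(Y+k,w_\xi)\leq5\eps\sum_{J\colon w_\xi(J)\neq0}\frac{3\eps+|Y(J)|+|k(J)|}{|J|}.
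\]
For a boundary gap of $U$, the summand is at most $(2D+|Y(J)|)/|J|\leq H_J(h)$. For an inner gap of
$U$ that is a boundary gap of $G$, it is at most $2k(J)^2/|J|\leq8H_J(k)$. For a jump of $\xi$, it is
at most $4$. There are no other terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
For each $U$ and $Y\in\cY_U$, we choose measurably a route $k$ with support contained in $U$ and a
finite set $\Xi$ of markers such that
\begin{equation}\label{eq:pointwise}
  \sum_{h\colon Y+h\in\cB}e^{-H(h)}\leq\eps\sum_{\xi\in\Xi}e^{-H(k+w_\xi)}.
\end{equation}
Here and below, $h$ runs over routes with support $U$.

Suppose first that $q(U)=0$. Let $k$ be the first route in a fixed enumeration with support in $U$
and $H(k)\leq(1+\eps)H_{\min}$. Let $\Xi$ consist of one constant, possibly empty, marker. If
$Y+h\in\cB$, then $H(h)>(1+\eta)H_{\min}$ by Proposition~\ref{prop:ground}. For small $\eps$,
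inequality \eqref{eq:marker} then gives $H(k+w_\xi)\leq(1-\eta/3)H(h)$. Now \eqref{eq:pointwise}
follows from Lemma~\ref{lem:entropy} with $\kappa=\eta/3$.

Suppose next that $q=q(U)\geq1$. Then $U$ contains $q$ disjoint windows, each lying between two inner
gaps of $U$ of length at least $\tau$. Split each of them into a left and a right part at a gap of
length at least $c\tau$. Let $G$ be the first left part. By (G2), it supports a route $k$ with
$H(k)\leq C/\tau$. Again by (G2), the number of inner gaps of length at least $\eps$ in each right
part is at least
\[
  \tfrac14(\tau/\eps)^\beta-1\geq\tfrac15\tau^{-2}.
\]
Let $m\geq q\tau^{-2}/5$ be the total number of these gaps. For each subset of them, choose a marker
that jumps across exactly that subset, and let $\Xi$ be the resulting set of $2^m$ markers. By
\eqref{eq:marker}, for every $h$ and small $\eps$,
\[
  \sum_{\xi\in\Xi}e^{-H(k+w_\xi)}\geq\exp\bigl(m/2-C/\tau-H(h)/2\bigr).
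\]
Lemma~\ref{lem:entropy} with $\kappa=1/2$ now gives
\[
  \sum_he^{-H(h)}\leq(2n+2)^{3q}\exp\Bigl(\frac C\tau-\frac q{10\tau^2}\Bigr)
  \sum_{\xi\in\Xi}e^{-H(k+w_\xi)}.
\]
This implies \eqref{eq:pointwise} for small $\eps$, uniformly in $q\geq1$.

Finally, let $f\geq0$ be bounded and Lipschitz, and put $f^+=f+4D\Lip f$. The quantity $\zeta$ is
unchanged by adding multiples of $\one_G$ to $Y$, so \eqref{eq:cm} applies to the shift $k+w_\xi$ for
each fixed $U,k,\xi$. Using \eqref{eq:cm}, then \eqref{eq:pointwise}, and then \eqref{eq:cm} together
with Lemma~\ref{lem:marker}, we obtain
\begin{align*}
  \E[f\one_\cB]
  &=\sum_U\E\Bigl[\one_{\cY_U}(Y)\sum_{h\colon Y+h\in\cB}f(Y+h)e^{-H(h)}\Bigr]\\
  &\leq\eps\sum_U\E\Bigl[\one_{\cY_U}(Y)\sum_{\xi\in\Xi}f^+(Y+k+w_\xi)e^{-H(k+w_\xi)}\Bigr]
  \leq2\eps\,\E[f^+\one_\cE].\qedhere
\end{align*}
\end{proof}

\section{Almost sure frequencies and mutual singularity}\label{sec:frequencies}

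\subsection{Averages over scales}
Let $K\subseteq[0,1]$ be $c$-uniform. For $t\geq0$, put $K^t=e^{2t}K$ and $X^t(y)=e^tX(e^{-2t}y)$. By
Brownian scaling, the preceding results apply to $X^t\in\Omega(K^t)$, with constants independent of
$t$. Fix a Borel set $\Theta\subseteq[0,\infty)$ of positive lower density. For
Theorem~\ref{thm:main} we only need $\Theta=[0,\infty)$. For a jointly measurable family of functions
$\phi_t$ on $\Omega(K^t)$ and an integer $N\geq1$, write
\[
  \langle\phi\rangle_N=\frac1N\int_{\Theta\cap[0,N]}\phi_t(X^t)\dd t,\qquad
  Z_N(x)=\langle\one_{\cE_x}\rangle_N.
\]
The \emph{comb frequencies} $Z_N(x)$ are functions of the image $X(K)$ alone. Call the family
\emph{regular} if it is non-negative and uniformly bounded, and if the map
$X\mapsto\int_{\Theta\cap[j,j+1]}\phi_t(X^t)\dd t$ has Lipschitz constant $O(e^j)$ for integers
$j\geq0$.

\begin{lemma}\label{lem:lln}
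If $\phi,\psi$ are regular and $\phi_t\preceq\psi_t$ for all large $t$, then
$\limsup_N\langle\phi-\psi\rangle_N\leq0$ almost surely.
\end{lemma}

\begin{proof}
Put $F_N=N\langle\phi-\psi\rangle_N$ and $\Delta_N=F_{N+1}-F_N$. The function $(F_N)_+$ is bounded
and has Lipschitz constant $O(e^N)$. As a function of $X^t$ with $t\geq N$, it therefore has
Lipschitz constant $O(1)$. The hypothesis gives $\E[(F_N)_+\Delta_N]\leq C$. Since $\Delta_N$ is
uniformly bounded and
\[
  (F_{N+1})_+^2\leq(F_N)_+^2+2(F_N)_+\Delta_N+\Delta_N^2,
\]
we get $\E(F_N)_+^2=O(N)$. Chebyshev's inequality and the Borel--Cantelli lemma prove the claim along
the squares. Boundedness of $\Delta_N$ extends it to all $N$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $x\in[0,1]^n$.
\begin{enumerate}[(i)]
\item The family $\one_{\cE_x}$ is regular. So is $\one_\cE\,\chi_t(T)$, whenever $\chi_t(T)\in[0,1]$
is jointly measurable and is Lipschitz in $(\log T_1,\dots,\log T_n)$ uniformly in $t$.
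\item Let $\Theta=[0,\infty)$. If two images have the same tip, then their comb frequencies satisfy
$Z_N(x)-Z'_N(x)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $r=e^{-t}$. If $X^t\in\cE_x$, then the comb partitions $K$ into clopen sets
$K_*,K_0,\dots,K_n$, where $K_i$ is mapped to the $i$-th cluster. With $z=\max_{K_*}X$, a given
partition occurs precisely when
\[
  \max_i\frac{\max_{K_i}X-z}{a_i+\eps}<r\leq\min_i\frac{\min_{K_i}X-z}{a_i}.
\]
Both bounds are $1$-Lipschitz in $X$. For $t\in[j,j+1]$, the partition is determined by $n+1$ gaps of
$X(K)$ that have length at least $e^{-j}/6$ and lie within $(a_n+1)e^{-j}$ of the maximum. The number
of partitions that occur is thus bounded independently of $X$ and $j$.

Consequently, given $X$ and $\widetilde X$, there is a set of $t\in[j,j+1]$ of measure
$O(e^j\|X-\widetilde X\|)$ outside which either neither path forms a comb, or both do so with the same
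partition. In the second case, for $x=0$, the logarithms of the two tensions differ by
$O(e^j\|X-\widetilde X\|)$, because every rescaled crossing increment has size at least $1/2$. This
proves (i).

(ii) Translate both maxima to $0$. Let $\varphi$ be the homeomorphism relating the tips, and put
$a=\varphi'(0)$. The second image has the same combs as $\varphi\circ X$ for all large $t$. For
$t\geq j$, the comb events are unaffected by truncating a path from below at $-(a_n+2)e^{-j}$. The
truncations of $\varphi\circ X$ and $aX$ differ by $o(e^{-j})$. By (i), the comb frequencies of these
two paths differ by $o(1)$. Replacing $aX$ by $X$ translates $t$ by $\log a$, which changes $Z_N(x)$
by $O(1/N)$.
\end{proof}

\begin{lemma}\label{lem:positive}
There is $C=C(c,\ell,\Theta)$ such that $\liminf_NZ_N(0)\geq e^{-C/\eps^2}$ almost surely.
\end{lemma}

\begin{proof}
Let $X=B|_K$, with $B$ extended to a two-sided Brownian motion. For fixed $y$, put
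$I_j=[y-2e^{-2j},y+2e^{-2j}]$. The sum $\sum_{j<N}e^j\osc(B,I_j)$ has mean $O(N)$. Its Lipschitz
constant in the Cameron--Martin norm is at most
$\|\sum_{j<N}e^j\one_{I_j}\|_{L^2}=O(\sqrt N)$. By Gaussian concentration~\cite{Ledoux}, it exceeds a
suitable absolute multiple of $N$ with probability at most $e^{-3N}$. Take a union bound over
$y\in e^{-2N}\Z\cap[0,1]$ and apply the Borel--Cantelli lemma. This gives an absolute constant
$C_0\geq1$ such that, almost surely,
\[
  \limsup_{N\to\infty}\ \sup_{y\in[0,1]}\frac1N\int_0^N
  e^t\osc\bigl(B,[y-e^{-2t},y+e^{-2t}]\bigr)\dd t\leq C_0.
\]
Choosing for $y$ a maximum point of $B|_K$ and translating $t$, we get
$\limsup_N\langle\omega_\rho\rangle_N\leq C_0\sqrt\rho$ for $\rho\leq1$.

Let $\sigma$ be the lower density of $\Theta$, and put $\rho=(\sigma\eps/(8C_0))^2$ and
$\phi=(1-4\omega_\rho/\eps)_+$. Then $\liminf_N\langle\phi\rangle_N\geq\sigma/2$. The family $\phi$
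is regular because $\omega_\rho$ is $1$-Lipschitz, and $\phi\preceq e^{C/\rho}\one_\cE$ for large $t$
by Lemma~\ref{lem:creation}. Now apply Lemma~\ref{lem:lln}.
\end{proof}

\subsection{Comparing two images}
We now show that equal comb frequencies force a common signature.

\begin{proposition}\label{prop:comparison}
Given $c$, $\ell$ and $\Theta$, there is $\eps>0$ with the following property. Every $c$-uniform set
$K\subseteq[0,1]$ has a Borel set of \emph{typical} paths, of probability one, such that if $X$ is
typical for $K$, $X'$ is typical for $K'$, and $Z_N(x)-Z'_N(x)\to0$ for all $x\in[0,1]^n$, then
$e^{2t}K$ and $e^{2t'}K'$ have a common $\ell$-signature for some $t,t'\in\Theta$.
\end{proposition}

\begin{proof}
Let $\nu_N$ be the distribution of $T(X^t)$ when $t$ is uniform on
$\{t\in\Theta\cap[0,N]\colon X^t\in\cE\}$. Define the open set
\[
  \cG_K=\Bigl\{T\in(0,\infty)^n\colon\frac1{4\tau}<|T|<2\eps^{-3},\
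  d_{K^t}(T)>\frac\delta2\text{ for some }t\in\Theta\Bigr\}.
\]
Call $X$ typical if it satisfies the conclusion of Lemma~\ref{lem:positive} and
\begin{gather}
  \limsup_{N\to\infty}\Bigl|\int e^{-T\cdot x}\dd\nu_N(T)-\frac{Z_N(x)}{Z_N(0)}\Bigr|\leq|x|_1
  \quad\text{for all rational $x\in[0,1]^n$ with }|x|_1\leq1,\label{eq:laplace}\\
  \liminf_{N\to\infty}\nu_N(\cG_K)\geq1-3\eps.\label{eq:good}
\end{gather}
Property \eqref{eq:laplace} holds almost surely by Lemmas~\ref{lem:tilt} and
\ref{lem:lln}--\ref{lem:positive}.

For \eqref{eq:good}, note that $\log|T|$ and $d_{K^t}(T)=d_K(e^{2t}T)$ are Lipschitz in the
logarithms of the entries of $T$, uniformly in $t$. We can therefore choose cut-off functions
$\chi,\chi'$ as in Lemma~\ref{lem:regular} with $\chi_t+\chi'_t\geq1$ outside $\cG_K$ for
$t\in\Theta$, and with
\[
  \one_\cE\,\chi_t(T)\leq\one_\cB,\qquad\one_\cE\,\chi'_t(T)\leq\one_{\cE\cap\{|T|>\eps^{-3}\}}
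  \qquad\text{on }\Omega(K^t).
\]
Proposition~\ref{prop:peierls} and the same lemmas give, almost surely,
\[
  \limsup_{N\to\infty}\bigl(1-\nu_N(\cG_K)\bigr)\leq2\eps+n\exp\bigl(C\eps^{-2}-\eps^{-3}/4\bigr),
\]
which is at most $3\eps$ for small $\eps$. So almost every path is typical.

Now let $X,X'$ be as in the statement, and put $m=\lceil\sqrt{\log(1/\eps)}\,\rceil$. Consider the
finitely many $x$ for which $\Lambda x$ has non-negative integer entries with sum at most $2m$, for
some power of two $\Lambda\in[1/(8\tau),2\eps^{-3}]$. They satisfy $|x|_1\leq16m\tau\leq1$ for small
$\eps$. By \eqref{eq:laplace} and \eqref{eq:good}, we may fix $N$ so large that $\nu=\nu_N$ and
$\nu'=\nu'_N$ satisfy $\nu(\cG_K),\nu'(\cG_{K'})\geq1-4\eps$ and
\begin{equation}\label{eq:close}
  \Bigl|\int e^{-T\cdot x}\dd\nu-\int e^{-T\cdot x}\dd\nu'\Bigr|\leq32m\tau+\eps
  \qquad\text{for all these }x.
\end{equation}

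Put $b=e^{-4}(1-e^{-\delta/2})^2/n$. The set $\cG_K$ is covered by $O(\log(1/\eps))$ shells
$\{\Lambda\leq|T|<2\Lambda\}$ with $\Lambda$ as above, and each shell by a bounded number of cubes of
side $\Lambda\sqrt{b/2}$. For some shell and cube, their intersection with $\cG_K$ therefore has
$\nu$-measure at least $c_1/\log(1/\eps)$, where $c_1=c_1(c,\ell)>0$. Choose $T^0$ in this
intersection and define
\[
  \psi(T)=1-\frac1n\sum_{i=1}^n\bigl(e^{-T_i/\Lambda}-e^{-T^0_i/\Lambda}\bigr)^2\in[0,1].
\]
Then $\psi\geq1-b/2$ on the cube, and $\psi(T)\leq1-b$ if $|T-T^0|>\delta\Lambda/2$. The function
$\psi^m$ is a linear combination of the exponentials in \eqref{eq:close}, with coefficients whose
absolute values sum to at most $5^m$. If $\cG_{K'}$ had no point within $\delta\Lambda/2$ of $T^0$,
then integrating $\psi^m$ would give
\[
  \frac{c_1(1-b/2)^m}{\log(1/\eps)}\leq(1-b)^m+4\eps+5^m(32m\tau+\eps).
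\]
As $\tau$ is a positive power of $\eps$ and $m\sim\sqrt{\log(1/\eps)}$, this is false once $\eps$ is
small in terms of $c$ and $\ell$.

Hence some $T'\in\cG_{K'}$ satisfies $|T'-T^0|\leq\delta|T^0|/2$. It is legible for $e^{2t'}K'$ for
some $t'\in\Theta$. Since $T^0\in\cG_K$, it is also legible for $e^{2t}K$ for some $t\in\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Theta=[0,\infty)$. Almost every path is typical for $K$, simultaneously for all $\ell$ and all
rational $c$ for which $K$ is $c$-uniform. Choose a $\sigma$-compact subset of $C(K)$ of probability
one that consists of such paths, and let $\cA_K$ be its image under the continuous map
$X\mapsto X(K)$. Then $\cA_K$ is Borel and $\PP(B(K)\in\cA_K)=1$.

Suppose that members of $\cA_K$ and $\cA_{K'}$ have the same tip, and choose a rational $c$ that
works for both sets. By Lemma~\ref{lem:regular}(ii) and Proposition~\ref{prop:comparison}, for every
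$\ell$ some dilates of $K$ and $K'$ have a common $\ell$-signature. Lemma~\ref{lem:signature}
provides a common weak tangent.
\end{proof}

\section{Classification of self-similar sets}\label{sec:self-similar}

\subsection{Weak tangents and local similarity}
Let $K,K'$ be as in Theorem~\ref{thm:self-similar}. Being Ahlfors regular of dimension in $(0,1)$,
they are uniform Cantor sets. A \emph{portion} of a set is a non-empty intersection with an open
interval. Let $\Gamma$ be the multiplicative group generated by the ratios of both IFSs.

\begin{lemma}\label{lem:local}
Suppose that $\lambda_k(K-y_k)$ and $\lambda'_k(K'-y'_k)$ converge to the same weak tangent. Then $K$
and $K'$ are locally similar. If, in addition, $\Gamma$ is cyclic and
$\dist(\log|\lambda_k/\lambda'_k|,\log\Gamma)\to0$, then they are locally isometric.
\end{lemma}

\begin{proof}
Let $F$ be the tangent, and consider the maps $S_w$ counted in \eqref{eq:wsp} for the interval of
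length $1/|\lambda_k|$ centred at $y_k$. The maps $\lambda_k(S_w-y_k)$ are bounded in number and lie
in a compact family of similarities. Passing to a subsequence, we find that $F$ agrees on
$(-1/2,1/2)$ with a finite union of similar copies $g_i(K)$. Likewise, it agrees there with a finite
union of copies $g'_j(K')$. The finitely many closed sets $g_i(K)\cap g'_j(K')$ cover
$F\cap(-1/2,1/2)$, so one of them contains a portion $F\cap I$ with $I\subseteq(-1/2,1/2)$. Then
\[
  g_i(K)\cap I=F\cap I=g'_j(K')\cap I,
\]
which is local similarity.

Under the additional hypothesis, the ratio of $(g'_j)^{-1}g_i$ belongs to $\Gamma$. It therefore
suffices to show the following, for each of the two sets in turn: given words $v,w$, every portion of
$K$ contains a portion that is mapped onto a portion of $K$ by a similarity of ratio $r_w/r_v$.
Following an argument of Schief~\cite{Schief} and Feng and Lau~\cite{FengLau}, choose an interval $I_0$
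that maximises \eqref{eq:wsp}. For any word $u$, composing the maps counted for $I_0$ with $S_u$
gives distinct maps counted for $S_u(I_0)$. By maximality there are no others, so
$K\cap S_u(I_0)=S_u(K\cap I_0)$. Given a portion, choose $u$ such that $S_u([-1,2])$ lies in its
defining interval. The portion then contains $K\cap S_{uv}(I_0)$, which $S_{uw}S_{uv}^{-1}$ maps onto
$K\cap S_{uw}(I_0)$.
\end{proof}

\subsection{Coupling the images}
For the converse statements, we hide the rest of each set behind a common window.

\begin{lemma}\label{lem:coupling}
Suppose that $K$ and $K'$ are locally similar through a similarity $g$ of ratio $\lambda$. There is a
coupling of $B$ and $B'$ under which $B(K)$ and $B'(K')$ have the same tip with positive probability.
If $\dim_HK>1/2$, then also $\sqrt\lambda\,B(K)=B'(K')$ with positive probability.
\end{lemma}

\begin{proof}
Choose a window $V$ of $K$ between two bounded gaps whose closures lie in the interval of local
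similarity. Then $V'=g(V)$ is a window of $K'$, and $\min V,\min V'>0$. The variable $B_{\min V}$ has
a positive density and is independent of $B(V)-B_{\min V}$. Hence the law of $\sqrt\lambda\,B(V)$ is
equivalent to the measure
\[
  \mathfrak m=\int_\R\Law\bigl(z+\sqrt\lambda\,B(V)\bigr)\dd z.
\]
By scaling, stationarity of increments and time reversal, the sets $\sqrt\lambda\,B(V)$ and $B'(V')$
have the same law modulo translations. So the law of $B'(V')$ is also equivalent to $\mathfrak m$.

Take a maximal coupling of these two random sets, and let $B$ and $B'$ be conditionally independent
given them. On the event that the sets agree, their common value $E$ has a sub-probability law
equivalent to $\mathfrak m$. The set $K\setminus V$ has positive distance from $[\min V,\max V]$.
Given $B$ on this interval, the support theorems for the Brownian bridge and Brownian motion show
that $B(K\setminus V)$ lies in any prescribed neighbourhood of $0$ with positive probability. The
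same holds for $B'$.

Since $\mathfrak m\{\min E>0\}>0$, with positive probability both remainders lie below $E$, and the
tips agree. If $\dim_HK>1/2$, then $\dim_HV>1/2$, and $B(V)$ has non-empty interior almost
surely~\cite{Kaufman}. Thus $\mathfrak m\{0\in\operatorname{int}E\}>0$. With positive probability,
both $\sqrt\lambda\,B(K\setminus V)$ and $B'(K'\setminus V')$ then lie inside $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self-similar}]
Lemma~\ref{lem:coupling} shows that (i) implies (ii), Theorem~\ref{thm:main} that (ii) implies (iii),
and Lemma~\ref{lem:local} that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lemma~\ref{lem:coupling} shows that the shapes are not mutually singular if the sets are locally
similar, and that the images are not mutually singular if the sets are locally isometric.

Conversely, suppose that the shapes are not mutually singular. The shapes of the members of $\cA_K$
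other than singletons form a $\sigma$-compact set of full probability, and likewise for $K'$. These
two sets must intersect. Sets with equal shapes have the same tip, so Theorem~\ref{thm:main} and
Lemma~\ref{lem:local} give local similarity.

Finally, suppose that $\Gamma$ is cyclic and the images are not mutually singular. The sets
\[
  \Theta_\ell=\{t\geq0\colon\dist(2t,\log\Gamma)\leq1/\ell\}
\]
have positive lower density. Using $\sigma$-compact sets of paths as before, we find $X,X'$ with
$X(K)=X'(K')$ that are typical for a common $c$ and every pair $(\ell,\Theta_\ell)$. Their comb
frequencies coincide. Proposition~\ref{prop:comparison} and Lemma~\ref{lem:signature} yield a common
weak tangent with $\dist(\log|\lambda_\ell/\lambda'_\ell|,\log\Gamma)\leq2/\ell$. By
Lemma~\ref{lem:local}, the sets are locally isometric.
\end{proof}

\section{Examples and limitations}\label{sec:examples}

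\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:self-similar}, it suffices to exclude local similarity.

(a) Suppose that a lattice set $K$ and a non-lattice set $K'$ are locally similar, with common
dimension $s$. By Gatzouras~\cite{Gatzouras}, $K'$ is Minkowski measurable, with content
$\kappa\cH^s(K')$ for some $\kappa\in(0,\infty)$. A clopen subset $V$ of $K'$ is a finite union of
cylinders $S'_w(K')$ that overlap in $\cH^s$-null sets, so its upper Minkowski content is at most
$\kappa\cH^s(V)$. The same holds for its complement, and hence $V$ has content exactly
$\kappa\cH^s(V)$. By local similarity, this formula holds for all clopen subsets of $K$ inside some
portion. Take a cylinder of $K$ in that portion. It is closed and, by the strong open set
condition~\cite{Schief}, its interior relative to $K$ has full measure in it. It can therefore be
squeezed between clopen sets of arbitrarily close measures, and so is Minkowski measurable. This
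contradicts the theorem of Kombrink and Winter~\cite{KombrinkWinter} that lattice self-similar subsets
of $\R$ with the open set condition and dimension in $(0,1)$ are not Minkowski measurable.

(b) For a bounded gap $(y,y')$ of $K(a,b)$, the quotient $y'/y$ is preserved by the first map and
strictly decreased by the second. It is thus maximal exactly for the gaps $a^k(a,1-b)$, $k\geq0$.
The positive dilations that preserve the germ of $K(a,b)$ at $0$ are therefore exactly the integer
powers of $a$. Likewise, the germ at $1$ determines $b$. The germs at the two endpoints of any bounded
gap are similar to these two germs. So every portion, given up to similarity, determines $\{a,b\}$.

(c) Both sets have convex hull $[0,85/87]$. Their gaps have lengths $30^{-k}(29j-17)/522$, where
$k\geq0$ and $j$ is a difference of consecutive digits. The values of $29j-17$ are
\[
  12,\ 70,\ 157,\ 41,\ 128\qquad\text{and}\qquad12,\ 186,\ 70,\ 41,\ 99,
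\]
respectively. Every portion of the first set has two gaps with length ratio $157/12$. The prime $157$
occurs in no ratio of gap lengths of the second set.
\end{proof}

Three questions are not settled here. First, self-similar sets without the weak separation property
are not porous~\cite{FHOR}, so Theorem~\ref{thm:main} does not apply to them. Second, for non-lattice
sets we classify the images only up to scale, and we do not know whether
Theorem~\ref{thm:classification}(ii) holds without its hypothesis on the ratios. Third, the coupling
of entire images relies on interior points. We make no claim about the entire images of locally
similar sets when $d\geq2$ or $\dim_HK\leq1/2$.

\end{document}
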